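\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{esssup}
\DeclareMathOperator*{\essinf}{essinf}
\DeclareMathOperator*{\essmax}{essmax}

\title{Risk-indifference price systems in $L_p$\\
without domination or sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the risk-indifference prices generated by a fully-dynamic convex risk measure on $L_p$, $p\in[1,\infty)$. Bion-Nadal and Di Nunno proved that, after an extension to larger spaces, these prices form a convex price system if the risk measure is strong time-consistent, dominated, and sensitive. We show that, if each $\sigma$-algebra of the filtration has finitely many atoms, ordinary time-consistency alone gives a convex price system on the $L_p$-spaces themselves. This covers all filtrations carrying a Brownian motion and all L\'evy filtrations. The reason is that a conditional risk measure with values in $L_p$ is automatically dominated away from the atoms.

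For $p>1$ we determine exactly the filtrations for which this conclusion holds. In every other filtration we construct a normalised, sensitive, strong time-consistent risk measure and an arbitrage-free market whose prices cannot be extended to a price system on any spaces containing $L_p$. For a fixed maturity, we obtain dominated convergence, an attained dual representation, and the recursion of prices in every filtration.

\vspace{2mm}
{\it Key-words:} risk-indifference prices, convex price systems, fully-dynamic risk measures, domination, atoms, no-good-deal.
\end{abstract}

\section{Introduction}

In an incomplete market a claim can be priced by the amount of cash that leaves the minimal risk of a hedging seller unchanged. This is risk-indifference pricing, see \cite{Xu,BEK}. For bounded claims, its dynamic theory was developed by Kl\"oppel and Schweizer \cite{KS}.

Unbounded claims are treated by Bion-Nadal and Di Nunno \cite{BD}. They start from a fully-dynamic risk measure $\rho_{st}:L_p(\F_t)\to L_p(\F_s)$, $0\le s\le t\le T$. The price $x_{st}(X)$ is a difference of two essential infima. For $p<\infty$ nothing in its definition makes it integrable, so it is not clear that it can be priced in turn at an earlier date. The main result of \cite{BD} overcomes this under three hypotheses: the family is \emph{strong time-consistent}, $\rho_{0T}$ is \emph{dominated}, and $\rho_{0T}$ is \emph{sensitive}. The prices then extend to a convex price system on Banach spaces $L^c_t\supseteq L_p(\F_t)$ built from a capacity. Values in $L_2$ are obtained there by imposing no-good-deal bounds.

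To our knowledge this is still the most general result of its kind. Among later works, \cite{DR} studies horizon risk and the relations with backward equations, \cite{KMNS} prices bounded American claims, and \cite{FLRZ} characterises, by a domination condition of a different type, the risk measures on $L_p$ induced by Lipschitz BSDEs.

\vspace{2mm}
We ask whether the hypotheses are needed and whether the larger spaces are needed. For $p>1$ both questions have the same answer, and it depends only on the filtration. For an event $A\in\F_t$ of positive probability, put
\[
\kappa_t(A):=\sup\Big\{\frac{P(A)}{P(B)}:\ B\in\F_t,\ B\subseteq A,\ P(B)>0\Big\}\in[1,\infty].
\]
The relevant condition is the following.
\begin{itemize}
\item[(A)] \emph{For every $s\in[0,T]$ there is $M<\infty$ such that $\kappa_T(A)\le M$ for all but finitely many atoms $A$ of $\F_s$.}
\end{itemize}
It holds in particular when each $\F_s$ has finitely many atoms, or none.

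Under (A), for every $p\in[1,\infty)$, the prices of \emph{every time-consistent} risk measure form a convex price system on $(L_p(\F_t))_t$ as soon as they are defined (Theorem \ref{thmLp}). Domination, sensitivity, strong time-consistency, and the extension are all unnecessary. Time-consistency itself cannot be weakened. If (A) fails and $p>1$, the conclusion of \cite{BD} is false without domination, whatever spaces are used in place of $L^c_t$ (Theorem \ref{thmChar}).

\vspace{2mm}
The paper has two parts. Section \ref{SecGen} is valid in any filtration. In Subsection 2.1 we prove that $\rho_{st}$ is conditionally Lipschitz outside the atoms of $\F_s$. Automatic \emph{continuity} of risk measures on $L_p$ is well known, see \cite{BF,Tr}. To get linear growth we adapt the splitting argument of Krasnosel'skii for superposition operators, see \cite{Kr,AZ}. Subsection 2.2 concerns a single price operator. In Subsection 2.3 we prove the recursion $x_{rt}\circ x_{st}=x_{rt}$ and a dual representation, without domination or sensitivity, on the largest solid space where dominated convergence holds. This space is a conditional version of the one of Owari \cite{Ow}. Under the hypotheses of \cite{BD} it contains $L^c_t$.

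Section \ref{SecLp} concerns price systems in $L_p$. Subsection 3.1 proves that (A) is sufficient, and that no-good-deal bounds are automatic at atomless dates. Subsections 3.2 and 3.3 prove that (A) is necessary. Subsection 3.4 shows that, for $p=1$, necessity persists in discrete time but not in continuous time.

\section{Risk-indifference pricing in a general filtration}
\label{SecGen}

Let $(\Omega,\F,(\F_t)_{t\in[0,T]},P)$ satisfy the usual conditions, with $\F_0$ trivial. Fix $p\in[1,\infty)$. We write $L_0(\F_t)$ for the finite $\F_t$-measurable random variables and
\[
\|X\|_{p,s}:=E[|X|^p|\F_s]^{1/p}.
\]
Relations between random variables or events are meant $P$-a.s. A vector subspace $L$ of $L_0(\F_t)$ is \emph{solid} if $X\in L_0(\F_t)$ and $|X|\le W\in L$ imply $X\in L$. An \emph{atom} of $\F_s$ is an event in $\F_s$ of positive probability that cannot be split into two such events. There are at most countably many atoms, and $\Omega_s$ denotes the complement of their union.

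The following notions are those of \cite{BD}.

\begin{definition}
Let $L_t\subseteq L_0(\F_t)$ be solid spaces, increasing in $t$. A map $x_{st}:L_t\to L_s$ is a \emph{convex price operator} if it is increasing, convex, and
\begin{itemize}
\item \emph{local} (weak $\F_s$-homogeneous): $x_{st}(1_AX)=1_Ax_{st}(X)$ for $A\in\F_s$;
\item a \emph{projection}: $x_{st}(X)=X$ if $X$ is $\F_s$-measurable;
\item \emph{Fatou}: $x_{st}(X)\le\liminf_n x_{st}(X_n)$ if $X_n\to X$ a.s.\ and $|X_n|\le W\in L_t$.
\end{itemize}
A family $(x_{st})_{s\le t}$ of such operators is a \emph{convex price system} if $x_{st}(X)\le x_{st}(Y)$ implies $x_{rt}(X)\le x_{rt}(Y)$ for all $r\le s$.
\end{definition}

We shall obtain the \emph{Lebesgue property}, which is stronger than the Fatou property: $x_{st}(X_n)\to x_{st}(X)$ a.s.\ along the same sequences.

\subsection{Fully-dynamic risk measures and automatic domination.}

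\begin{definition}
A \emph{fully-dynamic risk measure} is a family of decreasing convex maps $\rho_{st}:L_p(\F_t)\to L_p(\F_s)$, $s\le t$, such that $\rho_{st}(X+f)=\rho_{st}(X)-f$ for $f\in L_p(\F_s)$. It is
\begin{itemize}
\item \emph{time-consistent} if $\rho_{st}(X)=\rho_{st}(Y)$ implies $\rho_{rt}(X)=\rho_{rt}(Y)$ for $r\le s$;
\item \emph{strong time-consistent} if $\rho_{rt}(X)=\rho_{rs}(-\rho_{st}(X))$ for $r\le s\le t$;
\item \emph{normalised} if $\rho_{st}(0)=0$ for $s\le t$.
\end{itemize}
The risk measure $\rho_{0T}$ is \emph{dominated} if $\rho_{0T}(X)\le K\|X\|_p+C$ for some constants $K,C$. It is \emph{sensitive} if the set
\[
\mathcal Q:=\Big\{Q\sim P:\ \sup_X\big(E_Q[-X]-\rho_{0T}(X)\big)<\infty\Big\}
\]
is not empty.
\end{definition}

It is convenient to change signs. We call \emph{valuation} an increasing convex map $\psi:L_p(\F_t)\to L_p(\F_s)$ with $\psi(0)=0$ and $\psi(X+f)=\psi(X)+f$ for $f\in L_p(\F_s)$. The maps
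\[
\phi_{st}(X):=\rho_{st}(-X)-\rho_{st}(0)
\]
are valuations. Since $\phi_{st}\circ\phi_{st}=\phi_{st}$, time-consistency is equivalent to
\begin{equation}\label{rec}
\phi_{rt}\circ\phi_{st}=\phi_{rt},\qquad r\le s\le t.
\end{equation}

\subsubsection{About continuity.}

The next two lemmas are standard, cf.\ \cite{BF,KS,Tr}. We include the short proofs because the estimates are used repeatedly.

\begin{lemma}\label{lemConv}
Let $L$ be solid and let $\psi:L\to L_0(\F_s)$ be increasing and convex, with $\psi(0)=0$. Then
\begin{equation}\label{star}
|\psi(X)|\le\psi(|X|),\qquad \lambda\psi(X)\le\psi(\lambda X)\quad(\lambda\ge1).
\end{equation}
If $|X|,|Y|\le W\in L$ and $\eps\in(0,1)$, then
\begin{equation}\label{mod}
|\psi(X)-\psi(Y)|\le\eps\,\psi(2W)+\frac\eps2\,\psi\Big(\frac2\eps|X-Y|\Big).
\end{equation}
In particular, $\psi$ has the Lebesgue property if $\psi(R_n)\downarrow0$ whenever $R_n\downarrow0$ in $L$.
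\end{lemma}

\begin{proof}
Convexity gives the second inequality in \eqref{star} and $-\psi(X)\le\psi(-X)$. With monotonicity, this yields the first. Next,
\[
\psi(X)\le(1-\eps)\psi(Y)+\frac\eps2\psi(2Y)+\frac\eps2\psi\Big(\frac2\eps(X-Y)\Big),
\]
and $-\psi(Y)\le\psi(W)\le\frac12\psi(2W)$. By symmetry we get \eqref{mod}. For the last statement, take $R_n=\sup_{k\ge n}|X_k-X|$ and let first $n\to\infty$, then $\eps\to0$.
\end{proof}

\begin{lemma}\label{lemVal}
Every valuation $\psi$ is local and has the Lebesgue property. Moreover, there is $K>0$ such that
\begin{equation}\label{ball}
\|\psi(X)\|_p\le1\quad\text{for all }X\ge0\text{ with }\|X\|_p\le1/K.
\end{equation}
\end{lemma}

\begin{proof}
If there is no such $K$, take $X_n\ge0$ with $\|X_n\|_p\le4^{-n}$ and $\|\psi(X_n)\|_p>1$. Then $X=\sum_n2^nX_n\in L_p$ and $\psi(X)\ge2^n\psi(X_n)\ge0$ for all $n$. This contradicts $\psi(X)\in L_p$.

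By \eqref{ball} and \eqref{star}, $\|\psi(R)\|_p\le K\|R\|_p$ for $R\ge0$ with $\|R\|_p\le1/K$. So Lemma \ref{lemConv} gives the Lebesgue property.

If $|X|\le c$ and $A\in\F_s$, then $|1_AX-X|\le c1_{A^c}$ and $|1_AX|\le c1_A$. Monotonicity and translation give $\psi(1_AX)=\psi(X)$ on $A$ and $\psi(1_AX)=0$ on $A^c$. Truncation extends this to $X\in L_p(\F_t)$.
\end{proof}

\subsubsection{About domination.}

Away from the atoms, a bound on one ball is already a global bound.

\begin{lemma}\label{lemSplit}
Let $\psi$ map the non-negative elements of $L_p(\F_t)$ to non-negative elements of $L_0(\F_s)$. Assume that $\psi$ is local, that $\lambda\psi(X)\le\psi(\lambda X)$ for $\lambda\ge1$, and that \eqref{ball} holds. Then $\psi(X)\le K\|X\|_{p,s}$ on $\Omega_s$, for all $X\ge0$.
\end{lemma}

\begin{proof}
Let $X\ge0$ be non-zero and vanish outside $\Omega_s$. Choose $\lambda\ge1$ such that $k:=K^p\|\lambda X\|_p^p$ is an integer. The measure $A\mapsto E[1_AX^p]$ on $\F_s$ is carried by $\Omega_s$ and is absolutely continuous with respect to $P$. Hence it is atomless, and $\Omega_s$ has a partition $G_1,\dots,G_k\in\F_s$ with $\|1_{G_i}\lambda X\|_p=1/K$ for all $i$. By locality,
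\[
\lambda^p\|\psi(X)\|_p^p\le\|\psi(\lambda X)\|_p^p=\sum_{i=1}^k\|\psi(1_{G_i}\lambda X)\|_p^p\le k=\lambda^pK^p\|X\|_p^p .
\]
For general $X\ge0$, apply this to $1_AX$ with $A\in\F_s$, $A\subseteq\Omega_s$. We get $E[1_A\psi(X)^p]\le K^pE[1_AX^p]$ for all such $A$, which is the claim.
\end{proof}

\begin{theorem}\label{thmDom}
Let $(\rho_{st})_{s,t}$ be any fully-dynamic risk measure. For all $s\le t$ there is a constant $K_{st}$ such that
\begin{equation}\label{lip}
|\rho_{st}(X)-\rho_{st}(Y)|\le K_{st}\|X-Y\|_{p,s}
\end{equation}
holds on $\Omega_s$, for all $X,Y\in L_p(\F_t)$.
\end{theorem}

\begin{proof}
Apply Lemmas \ref{lemVal} and \ref{lemSplit} to $\phi_{st}$. On $\Omega_s$, the last term of \eqref{mod} is then at most $K\|X-Y\|_{p,s}$. Let $\eps\to0$.
\end{proof}

\subsection{The price operator $x_{st}$.}

We use the market of \cite{BD}. The discounted asset prices are a locally bounded semimartingale $\Pi$. The set $\Theta$ of admissible strategies is a convex set of $\Pi$-integrable predictable processes and contains $0$. For $\theta\in\Theta$ and each $s$, the gain process $Y_{st}(\theta):=\int_s^t\theta\,d\Pi$, $t\ge s$, is bounded from below. Moreover, $\Theta$ is stable: if $\theta^1,\theta^2,\theta^3\in\Theta$ and $A\in\F_s$, then
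\[
\theta^11_{(0,s]}+(1_A\theta^2+1_{A^c}\theta^3)1_{(s,T]}\in\Theta.
\]
The feasible claims are
\[
\C_{st}:=\{g\in L_\infty(\F_t):\ g\le Y_{st}(\theta)\text{ for some }\theta\in\Theta\}.
\]
This set is convex, contains $0$, and contains $1_Ag+1_{A^c}g'$ for $g,g'\in\C_{st}$ and $A\in\F_s$. As in \cite{BD},
\begin{equation}\label{sumC}
\C_{rt}=\C_{rs}+\C_{st},\qquad r\le s\le t.
\end{equation}
Indeed, stability gives $\supseteq$. For $\subseteq$, let $g\le Y_{rs}(\theta)+Y_{st}(\theta)$, with $|g|\le c$ and both gains at least $-c$. Then $g_1:=Y_{rs}(\theta)\wedge2c\in\C_{rs}$ and $g-g_1\in\C_{st}$.

Put $V_{st}(X):=\essinf_{g\in\C_{st}}\phi_{st}(X-g)$. We keep the standing assumption of \cite{BD}, without which the prices are not defined.

\vspace{2mm}\noindent
{\bf Assumption:}
\begin{equation}\label{ass}
V_{st}(0)>-\infty\quad P\text{-a.s., for all }s\le t.
\end{equation}

\begin{definition}
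The \emph{risk-indifference price} of $X\in L_p(\F_t)$ at time $s$ is
\[
x_{st}(X):=\essinf_{g\in\C_{st}}\rho_{st}(g-X)-\essinf_{g\in\C_{st}}\rho_{st}(g)=V_{st}(X)-V_{st}(0).
\]
\end{definition}

The infima do not change if one allows $g\in L_p(\F_t)$ in $\C_{st}$, see \cite[Subsection 2.2]{BD}.

\begin{proposition}\label{propOp}
The operator $x_{st}$ maps $L_p(\F_t)$ into $L_0(\F_s)$. It is increasing, convex, local, and has the Lebesgue property. Also $x_{st}(0)=0$ and $x_{st}(X+f)=x_{st}(X)+f$ for $f\in L_p(\F_s)$. Finally,
\begin{equation}\label{lipx}
|x_{st}(X)-x_{st}(Y)|\le K_{st}\|X-Y\|_{p,s}\quad\text{on }\Omega_s.
\end{equation}
\end{proposition}

\begin{proof}
For $g\in\C_{st}$ we have $g/2\in\C_{st}$ and $2\phi_{st}(-g/2)\le\phi_{st}(X-g)+\phi_{st}(-X)$. Hence
\[
2V_{st}(0)-\phi_{st}(-X)\le V_{st}(X)\le\phi_{st}(X),
\]
and $x_{st}(X)$ is finite. Monotonicity, locality, translation, and \eqref{lip} pass from $\phi_{st}$ to $x_{st}$ by taking infima. So does convexity, since $\C_{st}$ is convex.

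Let $R_n\downarrow0$ in $L_p(\F_t)$ and $\lambda\ge1$. By \eqref{star},
\[
0\le x_{st}(R_n)\le\lambda^{-1}\big(\phi_{st}(\lambda R_n)-V_{st}(0)\big).
\]
Letting $n\to\infty$ and then $\lambda\to\infty$, we get $x_{st}(R_n)\downarrow0$. Lemma \ref{lemConv} gives the Lebesgue property.
\end{proof}

\subsection{Time-consistency and the largest domain.}

The next lemma is proved in \cite{BD} under strong time-consistency.

\begin{lemma}\label{lemTC}
Let $(\rho_{st})_{s,t}$ be time-consistent, $r\le s\le t$, and $X,Y\in L_p(\F_t)$. If $x_{st}(X)\le x_{st}(Y)$, then $x_{rt}(X)\le x_{rt}(Y)$.
\end{lemma}

\begin{proof}
Let $g=g_1+g_2\in\C_{rt}$ as in \eqref{sumC}, and put $\eta:=\phi_{st}(Y-g_2)$. By locality, the family $\{\phi_{st}(X-h):h\in\C_{st}\}$ is directed downwards. So there are $h_n\in\C_{st}$ with
\[
\eta_n:=\phi_{st}(X-h_n)\downarrow V_{st}(X)\le V_{st}(Y)\le\eta.
\]
By \eqref{sumC} and \eqref{rec},
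\[
V_{rt}(X)\le\phi_{rt}(X-h_n-g_1)=\phi_{rt}(\eta_n-g_1)\le\phi_{rt}(\eta_n\vee\eta-g_1).
\]
Since $\eta_n\vee\eta\downarrow\eta$ in $L_p$, the last term tends to $\phi_{rt}(\eta-g_1)=\phi_{rt}(Y-g)$. Take the infimum over $g$.
\end{proof}

\begin{remark}\label{remNec}
For $\Theta=\{0\}$ we have $x_{st}=\phi_{st}$. So time-consistency of the risk measure is also necessary for the conclusion to hold in all markets.
\end{remark}

For $\F_t$-measurable $Y$ with values in $[0,\infty]$, put $\bar x_{st}(Y):=\lim_kx_{st}(Y\wedge k)$. Define
\[
H_t:=\Big\{X\in L_0(\F_t):\ \lim_{n\to\infty}\bar x_{st}\big(\lambda(|X|-n)^+\big)=0\ \text{ for all }\lambda\ge1,\ s\le t\Big\}.
\]

\begin{theorem}\label{thmH}
Let $(\rho_{st})_{s,t}$ be time-consistent and fix $t\in[0,T]$.
\begin{enumerate}
\item $H_t$ is a solid space containing $L_p(\F_t)$. It is the largest such space to which all $x_{st}$, $s\le t$, extend as $L_0(\F_s)$-valued maps with the Lebesgue property. The extensions are unique, and they are increasing, convex, local projections.
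\item For $X\in H_t$ and $r\le s\le t$, we have $x_{st}(X)\in H_t$ and
\begin{equation}\label{recx}
x_{rt}(x_{st}(X))=x_{rt}(X).
\end{equation}
\item Let $\mathcal P_{st}$ be the set of probability measures $Q\ll P$ on $\F_t$ such that $Q=P$ on $\F_s$ and $E_Q[|Y|\,|\F_s]<\infty$ for all $Y\in H_t$. Then
\[
x_{st}(X)=\essmax_{Q\in\mathcal P_{st}}\big(E_Q[X|\F_s]-\gamma_{st}(Q)\big),\qquad X\in H_t,
\]
where $\gamma_{st}(Q):=\esssup_{Y\in H_t}(E_Q[Y|\F_s]-x_{st}(Y))$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Proposition \ref{propOp} and an exchange of suprema, $\bar x_{st}$ commutes with increasing limits. So it is increasing and convex, it commutes with the addition of positive constants, and it agrees with $x_{st}$ on the non-negative elements of $L_p(\F_t)$. Since
\[
(|X+Y|-2n)^+\le(|X|-n)^++(|Y|-n)^+,
\]
$H_t$ is a solid space. If all $x_{st}$ have Lebesgue extensions to a solid space $L\supseteq L_p(\F_t)$, these agree with $\bar x_{st}$ on the non-negative elements, and therefore $L\subseteq H_t$. In particular $L_p(\F_t)\subseteq H_t$.

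For $0\le W\in H_t$ we have $\bar x_{st}(W)\le\inf_n\big(n+\bar x_{st}((W-n)^+)\big)<\infty$. If $W\ge R_k\downarrow0$, then
\[
2\bar x_{st}(R_k)\le x_{st}\big(2(R_k\wedge n)\big)+\bar x_{st}\big(2(W-n)^+\big).
\]
Letting $k\to\infty$ and then $n\to\infty$ gives $\bar x_{st}(R_k)\downarrow0$.

For $X\in H_t$ let $X^n:=(-n)\vee X\wedge n$. By \eqref{mod}, for $m\ge n$,
\[
|x_{st}(X^m)-x_{st}(X^n)|\le\eps\,\bar x_{st}(2|X|)+\frac\eps2\,\bar x_{st}\Big(\frac2\eps(|X|-n)^+\Big).
\]
So $x_{st}(X):=\lim_nx_{st}(X^n)$ exists and is finite. It is the only possible Lebesgue extension. Since $|X^n-Y^n|\le|X-Y|$, inequality \eqref{mod} passes to $H_t$. Together with the previous paragraph, it gives the Lebesgue property. The other properties follow by approximation with bounded claims.

2. If $X$ is bounded, so is $x_{st}(X)$, and these two claims have the same price at time $s$. Hence Lemma \ref{lemTC} gives \eqref{recx} for bounded $X$. By increasing limits, $\bar x_{rt}\circ\bar x_{st}=\bar x_{rt}$.

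Let $X\in H_t$ and $\lambda\ge1$. From $|x_{st}(X)|\le n+\bar x_{st}((|X|-n)^+)$ and \eqref{star},
\[
U_n:=\lambda\big(|x_{st}(X)|-n\big)^+\le\bar x_{st}\big(\lambda(|X|-n)^+\big).
\]
For $u\le s$ this yields $\bar x_{ut}(U_n)\le\bar x_{ut}(\lambda(|X|-n)^+)\to0$. For $s\le u\le t$ we have $\bar x_{ut}(U_n)=U_n\to0$. Thus $x_{st}(X)\in H_t$. Finally $|x_{st}(X^n)|\le x_{st}(|X|)\in H_t$, so \eqref{recx} passes from $X^n$ to $X$ by the Lebesgue property.

3. Fix $X\in H_t$ and put $\Psi(Y):=E[x_{st}(X+Y)-x_{st}(X)]$ for $Y\in L_\infty(\F_t)$. The integrand is bounded by $\|Y\|_\infty$. The functional $\Psi$ is convex and $\Psi(0)=0$, so the Hahn--Banach theorem gives a linear $\ell\le\Psi$. It is positive because $\Psi$ is increasing. It is $\sigma$-additive because $\Psi(Y_n)\to0$ when $Y_n\downarrow0$. It equals $E$ on $L_\infty(\F_s)$ because $\Psi$ does. So $\ell=E_Q$, with $Q\ll P$ and $Q=P$ on $\F_s$. Applying $\ell\le\Psi$ to $1_AY$, $A\in\F_s$, we obtain
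\begin{equation}\label{subg}
E_Q[Y|\F_s]\le x_{st}(X+Y)-x_{st}(X)
\end{equation}
for bounded $Y$. Monotone convergence shows that $Q\in\mathcal P_{st}$. Dominated convergence then extends \eqref{subg} to $Y\in H_t$. This says that $\gamma_{st}(Q)=E_Q[X|\F_s]-x_{st}(X)$. For the other elements of $\mathcal P_{st}$, the required inequality is the definition of $\gamma_{st}$.
\end{proof}

\begin{remark}
Under the hypotheses of \cite{BD}, $L^c_t$ is the completion of $L_\infty(\F_t)$ for $c(X)=\sup_{Q\in\mathcal Q}E_Q[|X|]$, and it is shown there that $c(x_{st}(Y))\le c(Y)$. So, for $X\in L^c_t$ and $Q\in\mathcal Q$,
\[
E_Q\big[\bar x_{st}(\lambda(|X|-n)^+)\big]\le\lambda\,c\big((|X|-n)^+\big)\longrightarrow0.
\]
Hence $L^c_t\subseteq H_t$. The two extensions agree, as both are limits along truncations.
\end{remark}

Theorem \ref{thmH} places $x_{st}(X)$ in $H_t$, but not necessarily in $H_s$. A price system requires that $x_{st}(X)$ can also be priced as a claim of maturity $s$. This is where the filtration matters.

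\section{Risk-indifference price systems in $L_p$}
\label{SecLp}

\subsection{Sufficiency of condition (A).}

For $A\in\F_t$ with $\kappa_t(A)<\infty$ and $Y\in L_p(\F_t)$, we have
\begin{equation}\label{kap}
|Y|^p\le\kappa_t(A)\,E[|Y|^p|A]\quad\text{on }A.
\end{equation}
Indeed, if $B=A\cap\{|Y|^p>c\}$ is not negligible, then $E[|Y|^p|A]\ge cP(B|A)\ge c/\kappa_t(A)$.

\begin{theorem}\label{thmLp}
Let $p\in[1,\infty)$ and assume (A). For every time-consistent fully-dynamic risk measure and every market satisfying \eqref{ass}, the risk-indifference prices $(x_{st})_{s,t}$ form a convex price system on $(L_p(\F_t))_t$. They have the Lebesgue property and satisfy \eqref{recx} and the representation in Theorem \ref{thmH}.
\end{theorem}

\begin{proof}
By Proposition \ref{propOp}, Lemma \ref{lemTC}, and Theorem \ref{thmH}, it remains to show that $x_{st}(X)\in L_p(\F_s)$ for $X\in L_p(\F_t)$. On $\Omega_s$ we have $|x_{st}(X)|\le K_{st}\|X\|_{p,s}$ by \eqref{lipx}. Let $M$ be as in (A) and let $A$ be an atom of $\F_s$ with $\kappa_T(A)\le M$. By \eqref{kap}, $|X|$ is bounded on $A$ by $M^{1/p}\|X\|_{p,s}$, which is constant on $A$. By locality and monotonicity, $|x_{st}(X)|$ has the same bound on $A$. Only finitely many atoms remain, and on each of them $x_{st}(X)$ is a finite constant.
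\end{proof}

\begin{corollary}
Theorem \ref{thmLp} applies to every filtration to which a Brownian motion is adapted, and to the completed natural filtration of every L\'evy process.
\end{corollary}

\begin{proof}
If some $\F_s$-measurable variable has a continuous law, then $\F_s$ is atomless. This settles the first case. It also settles the L\'evy processes with a Gaussian part or an infinite L\'evy measure, whose laws at positive times are continuous \cite[Theorem 27.4]{Sa}. The other L\'evy processes are compound Poisson with drift. Their first jump time has a continuous law on $[0,s]$, so the only atom of $\F_s$ is the event that no jump has occurred.
\end{proof}

For $p=2$ we also recover the no-good-deal bounds of \cite{BD13,BD}. For a level $\delta\ge0$, let $M^\delta_{st}(X):=\esssup E_Q[X|\F_s]$, where $Q\ll P$ runs over the probability measures on $\F_t$ with $Q=P$ on $\F_s$ and $\|\frac{dQ}{dP}-1\|_{2,s}\le\delta$.

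\begin{corollary}
Let $p=2$, let $(\rho_{st})_{s,t}$ be time-consistent, and fix $s\le t$ with $\F_s$ atomless. Put $\delta:=(K_{st}^2-1)^{1/2}$. In every market satisfying \eqref{ass},
\[
-M^\delta_{st}(-X)\le x_{st}(X)\le M^\delta_{st}(X),\qquad X\in L_2(\F_t).
\]
\end{corollary}

\begin{proof}
Let $D$ be the density of the measure $Q$ in \eqref{subg}. By \eqref{lipx}, $E[DY|\F_s]\le K_{st}\|Y\|_{2,s}$. The choice $Y=D\wedge n$ gives $\|D\|_{2,s}\le K_{st}$ in the limit, that is $\|D-1\|_{2,s}\le\delta$. The choice $Y=-X$ in \eqref{subg} gives $x_{st}(X)\le E_Q[X|\F_s]$. The lower bound follows from $x_{st}(X)\ge-x_{st}(-X)$.
\end{proof}

This is a statement for each pair of dates. We do not claim the multiplicative relation between the levels that is imposed in \cite{BD}.

\subsection{Construction of two fully-dynamic risk measures.}

To prove necessity we must build risk measures in an arbitrary filtration. We use the envelope construction of Nisio \cite{Ni}. The construction from stable sets of measures in \cite{BN} is its dual counterpart. For a partition $\pi=\{u=t_0<\dots<t_k=t\}$, write
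\[
\psi_\pi:=\psi_{t_0t_1}\circ\dots\circ\psi_{t_{k-1}t_k}.
\]

\begin{lemma}\label{lemNisio}
Let $\psi_{ut}$, for $u\le t$ in an interval, be valuations such that $\psi_{ut}\le\psi_{ur}\circ\psi_{rt}$ for $u\le r\le t$. Assume that, for all $u\le t$ and $X\in L_p(\F_t)$, the variables $\psi_\pi(X)$, with $\pi$ a partition of $[u,t]$, have a common upper bound in $L_p$. Then $\phi_{ut}(X):=\esssup_\pi\psi_\pi(X)$ defines valuations with $\phi_{ut}\ge\psi_{ut}$ and
\begin{equation}\label{strong}
\phi_{ut}=\phi_{ur}\circ\phi_{rt},\qquad u\le r\le t.
\end{equation}
\end{lemma}

\begin{proof}
Each $\psi_\pi$ is a valuation, hence so is $\phi_{ut}$. Refining $\pi$ increases $\psi_\pi$. Adding the point $r$ to $\pi$ proves $\le$ in \eqref{strong}. Conversely, there are partitions $\pi_k$ of $[r,t]$ with $\psi_{\pi_k}(X)\uparrow\phi_{rt}(X)$. For each partition $\pi$ of $[u,r]$, Lemma \ref{lemVal} gives
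\[
\psi_\pi(\phi_{rt}(X))=\lim_k\psi_{\pi\cup\pi_k}(X)\le\phi_{ut}(X).\qedhere
\]
\end{proof}

\subsubsection{A risk measure concentrating on atoms.}

Put $w(A):=P(A)^{-1/p}$. If $A$ is an atom of $\F_t$ and $X$ is $\F_t$-measurable, $X(A)$ denotes the value of $X$ on $A$. For $u\le t$, let $A^u:=\{P(A|\F_u)>0\}$. Every non-negligible $\F_u$-measurable subset of $A^u$ meets $A$, and so contains it. Thus $A^u$ is the atom of $\F_u$ containing $A$.

\begin{proposition}\label{propAtom}
In every filtration there are valuations $(\phi_{ut})_{u\le t}$ satisfying \eqref{strong} and $\phi_{ut}(X)\ge E[X|\F_u]$, such that for every atom $A$ of $\F_t$
\begin{equation}\label{atom}
\phi_{ut}(X)\ge X(A)-w(A)\quad\text{on }A^u.
\end{equation}
\end{proposition}

\begin{proof}
On $\Omega_u$, put $\psi_{ut}(X):=E[X|\F_u]$. On an atom $G$ of $\F_u$, put
\[
\psi_{ut}(X):=E[X|G]\vee\sup\big\{X(A)-w(A)+w(G):\ A\subseteq G\text{ an atom of }\F_t\big\}.
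\]
These maps are increasing, convex, zero at $0$, and commute with $\F_u$-measurable translations.

Let $X\ge0$ with $\|X\|_p\le1/p$, and let $A\subseteq G$ be as above. Then $X(A)\le w(A)/p$. With $y:=w(G)/w(A)\le1$, we have $P(A|G)=y^p$ and $1-y^p\le p(1-y)$. Hence
\[
X(A)-E[X|G]\le X(A)(1-y^p)\le w(A)(1-y)=w(A)-w(G).
\]
So $\psi_{ut}(X)=E[X|\F_u]$ for such $X$. Conditional expectations preserve this class of claims, so also $\psi_\pi(X)=E[X|\F_u]$.

For general $X\in L_p(\F_t)$, choose $k$ with $\|(X-k)^+\|_p\le1/p$. Then, for all $\pi$,
\[
E[X|\F_u]\le\psi_\pi(X)\le k+E[(X-k)^+|\F_u].
\]
In particular the $\psi_{ut}$ are valuations. The inequality $\psi_{ut}\le\psi_{ur}\circ\psi_{rt}$ follows from the tower property for the first term. For the second term, pass through the intermediate atom $A\subseteq A^r\subseteq G$. We conclude by Lemma \ref{lemNisio}.
\end{proof}

\begin{remark}
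If there are atoms of arbitrarily small probability, then \eqref{atom}, applied to $c1_A$ with $c\to\infty$, shows that $X\mapsto\phi_{0T}(-X)$ is not dominated. This happens in the filtration generated by a random time uniformly distributed on $[0,T]$, which satisfies (A). So (A) does not imply the hypotheses of \cite{BD}.
\end{remark}

\subsubsection{A risk measure with large entropic penalties.}

Assume now that (A) fails. Then there are $s\in(0,T)$ and distinct atoms $A_n$ of $\F_s$ with $\kappa_T(A_n)>n$.

\begin{lemma}\label{lemSel}
After passing to a subsequence of $(A_n)_n$, there are times $u_n\in(s,T]$ and events $B_n\in\F_{u_n}$, $B_n\subseteq A_n$, with $0<P(B_n|A_n)\le8^{-n}$ and the following property. For each $u\in[s,T]$, either $u_n\le u$ for all large $n$, or $\limsup_n\kappa_u(A_n)<\infty$.
\end{lemma}

\begin{proof}
Since $\kappa_u$ increases with $u$, the set $I:=\{u\in[s,T]:\limsup_n\kappa_u(A_n)=\infty\}$ is an interval. It contains $T$ but not $s$. If $\inf I\in I$, put $u_k:=\inf I$. Otherwise take $u_k\in I$ decreasing to $\inf I$. Choose $n_1<n_2<\cdots$ with $\kappa_{u_k}(A_{n_k})>8^k$ and relabel. The first alternative holds for $u\in I$, and the second for $u\notin I$.
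\end{proof}

\begin{proposition}\label{propEnt}
Let $p>1$, and let $A_n,B_n$ be as in Lemma \ref{lemSel}. There are a probability measure $Q\sim P$, constants $\eta_n$, and valuations $(\phi_{ut})_{s\le u\le t\le T}$ satisfying \eqref{strong}, such that:
\begin{enumerate}
\item $Q=P$ on $\F_s$ and outside $\bigcup_nA_n$, and $Q(B_n|A_n)\ge1/4$ for all $n$;
\item $\phi_{ut}(X)\ge E[X|\F_u]$ everywhere, and $\phi_{ut}(X)\ge E_Q[X|\F_u]-\eta_n$ on $A_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof has four steps. Let $q:=p/(p-1)$.

\underline{Step 1}. We construct $Q$. On $[s,T]$ consider the bounded c\`adl\`ag martingale
\[
Z^n_u:=\frac12\,1_{A_n}+\frac{P(B_n|\F_u)}{2P(B_n|A_n)}.
\]
It starts from $1_{A_n}$, vanishes outside $A_n$, and is constant from $u_n$ on. Also $E[1_{B_n}Z^n_T]\ge P(A_n)/2$. Its predictable bracket $\langle Z^n\rangle$, started from $0$ at time $s$, is finite and has bounded jumps. We stop $Z^n$ when the bracket first reaches a level $k$. The stopped martingale has a bounded bracket, and it equals $Z^n$ on $\{\langle Z^n\rangle_T<k\}$. For $k$ large it therefore still satisfies $E[1_{B_n}Z^n_T]\ge P(A_n)/4$.

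Let $Z$ equal this stopped martingale on $A_n$, and $1$ outside $\bigcup_nA_n$. Then $dQ:=Z_T\,dP$ satisfies item 1. There are constants $b_n$ such that $\frac12\le Z\le b_n$ and $\langle Z\rangle_T\le b_n$ on $A_n$.

\underline{Step 2}. We define the one-step maps. Outside $\bigcup_nA_n$, put $\psi_{ut}(X):=E[X|\F_u]$. On $A_n$, put
\[
\psi_{ut}(X):=E[X|\F_u]\vee E_Q\Big[X-a_n\log\frac{Z_t}{Z_u}\,\Big|\,\F_u\Big],
\]
where $a_n>0$ is chosen in Step 3. These maps and their compositions are well defined on each $A_n$ separately. They are increasing, convex, and commute with $\F_u$-measurable translations. They vanish at $0$ because relative entropy is non-negative. Each of the two terms composes exactly, so $\psi_{ut}\le\psi_{ur}\circ\psi_{rt}$. They satisfy item 2 with $\eta_n:=a_n\log(2b_n)$.

Fix $X$ and a partition $\pi=\{t_i\}$ of $[u,t]$. In the backward computation of $\psi_\pi(X)$, let $G_i\in\F_{t_i}$ be the subset of $A_n$ where the second term is the larger one at step $i$. Then, on $A_n$,
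\begin{equation}\label{dens}
\psi_\pi(X)=E[D(X-a_n\log D)|\F_u],\qquad D:=\prod_i\Big(1+1_{G_i}\frac{Z_{t_{i+1}}-Z_{t_i}}{Z_{t_i}}\Big),
\end{equation}
and $E[D|\F_u]=1$.

\underline{Step 3}. We choose $a_n$. We have $0<D\le e^{N_t}$, where $N:=\int_u^\cdot\xi\,dZ$ and $\xi:=\sum_i1_{G_i}Z_{t_i}^{-1}1_{(t_i,t_{i+1}]}$. Since $0\le\xi\le2$, we get $|\Delta N|\le2b_n$ and $\langle N\rangle_t\le4b_n$.

We use the following classical fact, see e.g.\ \cite{LS,vdG}. If $N$ is a local martingale starting from $0$ with $|\Delta N|\le b$, and $\lambda>0$, then
\[
\exp\big(\lambda N-b^{-2}(e^{\lambda b}-1-\lambda b)\langle N\rangle\big)
\]
is a supermartingale. With $\lambda=2q$ it gives $\|D-1\|_{2q,u}\le C_n$, where $C_n$ depends only on $b_n$ and $q$. By \eqref{dens} and H\"older's inequality,
\begin{equation}\label{rough}
\psi_\pi(X)\le(1+C_n)\|X\|_{p,u}\quad\text{on }A_n.
\end{equation}

For a better bound, put $d:=\|D-1\|_{1,u}$ and $\beta:=1/(2q-1)$. Interpolation gives $\|D-1\|_{q,u}\le C_n^{1-\beta}d^\beta$. Pinsker's inequality gives $E[D\log D|\F_u]\ge d^2/2$. Hence
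\[
\psi_\pi(X)\le E[X|\F_u]+C_n^{1-\beta}d^\beta\|X\|_{p,u}-a_nd^2/2\quad\text{on }A_n.
\]
Let $R_n:=n\,w(A_n)$, and take $a_n$ so large that $C_n^{1-\beta}R_ny^\beta-a_ny^2/2\le1$ for all $y\ge0$. Then, for all $u,t,\pi,X$,
\begin{equation}\label{fine}
\psi_\pi(X)\le\|X\|_{p,u}+1\quad\text{on }A_n\cap\{\|X\|_{p,u}\le R_n\}.
\end{equation}

\underline{Step 4}. We bound $\psi_\pi(X)$ in $L_p$. Fix $u\le t$ and $X\in L_p(\F_t)$. We claim that $\psi_\pi(X)\le\|X\|_{p,u}+1$ on $A_n$ for all $n\ge n_0$, with $n_0$ independent of $\pi$. If $u_n\le u$, then $D=1$ on $A_n$ and the bound is clear. By Lemma \ref{lemSel}, it remains to treat the case where $\kappa_u(A_n)\le M$ for large $n$. Then \eqref{kap}, applied to $\|X\|_{p,u}$, gives
\[
\|X\|_{p,u}\le M^{1/p}\|X\|_p\,w(A_n)\le R_n\quad\text{on }A_n
\]
for large $n$, and \eqref{fine} proves the claim.

Using \eqref{rough} for $n<n_0$, we find a constant $C$, independent of $\pi$, with
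\[
E[X|\F_u]\le\psi_\pi(X)\le C\|X\|_{p,u}+1.
\]
So the $\psi_{ut}$ are valuations, and Lemma \ref{lemNisio} completes the proof.
\end{proof}

\subsection{Characterisation of the filtrations.}

\begin{theorem}\label{thmChar}
Let $p\in(1,\infty)$. The following assertions on the filtration are equivalent.
\begin{enumerate}
\item[i)] Condition (A) holds.
\item[ii)] For every time-consistent fully-dynamic risk measure and every market satisfying \eqref{ass}, the risk-indifference prices form a convex price system on $(L_p(\F_t))_t$.
\item[iii)] For every normalised, strong time-consistent fully-dynamic risk measure with $\rho_{0T}$ sensitive, and every market satisfying \eqref{ass}, the risk-indifference prices extend to a convex price system on some spaces $L_t\supseteq L_p(\F_t)$.
\end{enumerate}
If (A) fails, then iii) already fails for a market with one bounded asset and an equivalent martingale measure.
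\end{theorem}

\begin{proof}
Theorem \ref{thmLp} shows that i) implies ii), and ii) clearly implies iii). Assume that (A) fails, and take $s,A_n,B_n,Q,\eta_n$ as in Proposition \ref{propEnt}.

\underline{Step 1}. We define the risk measure and the market. Take $\phi_{ut}$ from Proposition \ref{propAtom} for $u\le t\le s$, and from Proposition \ref{propEnt} for $s\le u\le t$. For $u<s<t$, put $\phi_{ut}:=\phi_{us}\circ\phi_{st}$. Then $\rho_{ut}(X):=\phi_{ut}(-X)$ is normalised and strong time-consistent. Since $\rho_{0T}(X)\ge E[-X]$, we have $P\in\mathcal Q$, and $\rho_{0T}$ is sensitive.

Let $B:=\bigcup_nB_n$. Put $\Pi_u:=1$ for $u\le s$ and
\[
\Pi_u:=1+Q(B|\F_u)-Q(B|\F_s),\qquad u\ge s.
\]
This is a bounded $Q$-martingale, hence a $P$-semimartingale. Let $\Theta$ be the vector space of bounded predictable strategies that are rebalanced at finitely many deterministic dates. It is stable and its gains are bounded. Moreover, $E_Q[g|\F_u]\le0$ for all $g\in\C_{ut}$.

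\underline{Step 2}. We check \eqref{ass}. Let $g\in\C_{ut}$.

If $t\le s$, then $g\le0$. So $V_{ut}(0)=0$ and $x_{ut}=\phi_{ut}$.

If $u\ge s$, Proposition \ref{propEnt} gives $\phi_{ut}(-g)\ge-\eta_n$ on $A_n$, and $\phi_{ut}(-g)\ge0$ outside $\bigcup_nA_n$.

If $u<s<t$, then $g\in\C_{st}$, so the last bounds hold for $\phi_{st}(-g)$. By \eqref{atom},
\[
\phi_{ut}(-g)\ge-\eta_n-w(A_n)\quad\text{on }A_n^u.
\]
Outside $\bigcup_nA_n^u\in\F_u$ we have $\phi_{ut}(-g)\ge E[\phi_{st}(-g)|\F_u]\ge0$.

These bounds are finite and do not depend on $g$. So \eqref{ass} holds.

\underline{Step 3}. We show that there is no extension. Put $c_n:=8w(A_n)$ and $X:=\sum_nc_n1_{B_n}$. Then
\[
\|X\|_p^p=8^p\sum_nP(B_n|A_n)<\infty.
\]
Each term of $X$ can be replicated from time $s$ on:
\[
c_n1_{B_n}=c_nQ(B_n|A_n)1_{A_n}+h_n,\qquad h_n:=c_n1_{A_n}(\Pi_T-\Pi_s).
\]
Since $\Theta$ is a vector space, $\C_{sT}+h_n=\C_{sT}$, and so $x_{sT}(h_n)=0$. By locality and translation, the non-negative variable $Y:=x_{sT}(X)$ satisfies
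\[
Y=c_nQ(B_n|A_n)\ge2w(A_n)\quad\text{on }A_n.
\]
Suppose that the prices extend to a price system on $(L_t)_t$ as in iii). Then $Y\in L_s$, so $x_{0s}(Y)$ is a real number. But monotonicity and \eqref{atom} give, for every $n$,
\[
x_{0s}(Y)\ge x_{0s}\big(2w(A_n)1_{A_n}\big)=\phi_{0s}\big(2w(A_n)1_{A_n}\big)\ge w(A_n).
\]
The $A_n$ are disjoint, so $w(A_n)\to\infty$. This is a contradiction.
\end{proof}

Step 3 uses only the monotonicity of the extension. No other choice of domains, solid or not, can avoid the contradiction.

\begin{remark}
For unrestricted filtrations, sensitivity cannot be dropped alone from the theorem of \cite{BD} either. Let the filtration be trivial before time $1$, when a fair coin is tossed. On heads nothing more happens. On tails the example above starts. For $u<1\le t$, let $\phi_{ut}(X)$ be the value of $X$ on heads. Then \eqref{strong} and \eqref{ass} hold and the initial risk measure is dominated, but Step 3 still applies on tails.
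\end{remark}

\subsection{The case $p=1$.}

Theorem \ref{thmLp} includes $p=1$. Only the necessity of (A) is in question.

\begin{proposition}
Suppose that the filtration changes only at finitely many dates. Then Theorem \ref{thmChar} also holds for $p=1$.
\end{proposition}

\begin{proof}
Let $s$ be the last of these dates at which the condition in (A) fails, and let $s'$ be the next date. Take distinct atoms $A_n$ of $\F_s$ with $\kappa_T(A_n)>n$. If $\kappa_{s'}(A_n)\le M$, then $A_n$ is a finite union of atoms $G$ of $\F_{s'}$, and $\kappa_T(A_n)\le M\max_G\kappa_T(G)$. Since the condition holds at $s'$, for each $M$ this occurs only for finitely many $n$. So we may take $u_n=s'$ in Lemma \ref{lemSel}.

The assumption $p>1$ was used only in Step 3 of Proposition \ref{propEnt}. Now, in \eqref{dens}, either $D=1$ on $A_n$, or $\F_u=\F_s$ and $D=Z_T$ on $A_n$. Thus \eqref{rough} holds with $C_n=b_n$. Since $Q(B_n|A_n)>P(B_n|A_n)$, the entropy $e_n:=E[Z_T\log Z_T|A_n]$ is positive. The choice $a_n:=b_nR_n/e_n$ gives \eqref{fine}. The rest of the proof is unchanged.
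\end{proof}

In continuous time, domination in $L_1$ can be inherited from the immediate future.

\begin{proposition}\label{propOne}
Let $p=1$ and let $(\rho_{st})_{s,t}$ be time-consistent. Fix $s<t$, and assume that $\F_u$ is atomless for all $u>s$. Then \eqref{lip} holds on the whole of $\Omega$, and hence so does the inequality in \eqref{lipx}.
\end{proposition}

\begin{proof}
Let $K$ satisfy \eqref{ball} for $\phi_{st}$. By \eqref{subg} with $\Theta=\{0\}$ and $X=0$, there is $Q\ll P$, equal to $P$ on $\F_s$, with $E_Q[\,\cdot\,|\F_s]\le\phi_{st}$. Let $(D_u)_u$ be its density process. For $u\in(s,t]$ and $X\ge0$, \eqref{rec} gives
\[
E[D_u\phi_{ut}(X)]\le E[\phi_{st}(\phi_{ut}(X))]=E[\phi_{st}(X)].
\]
So Lemma \ref{lemSplit} applies at time $u$ to $D_u\phi_{ut}$, with the same $K$. It yields $D_u\phi_{ut}(X)\le KE[X|\F_u]$.

Let $X\ge0$ be bounded, $\eta:=KE[X|\F_s]$, and $u_k\downarrow s$. By right-continuity of the filtration, $D_{u_k}\to1$ and $E[X|\F_{u_k}]\to E[X|\F_s]$. Hence $\phi_{u_kt}(X)\vee\eta\to\eta$ boundedly, and
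\[
\phi_{st}(X)\le\phi_{st}\big(\phi_{u_kt}(X)\vee\eta\big)\longrightarrow\eta.
\]
By truncation, $\phi_{st}(X)\le KE[X|\F_s]$ for all $X\ge0$. We conclude by \eqref{mod}.
\end{proof}

\begin{remark}
Fix $s\in(0,T)$ and let $\F_u$ be trivial for $u<s$. For $u\ge s$, let it be generated by a Poisson variable and by the increments after $s$ of an independent Brownian motion. Condition (A) fails at $s$. Yet, for $p=1$, assertion ii) holds by Proposition \ref{propOp}, Lemma \ref{lemTC}, and Proposition \ref{propOne}. So the restriction $p>1$ in Theorem \ref{thmChar} cannot be removed. We do not characterise the continuous-time filtrations for which ii) holds when $p=1$.
\end{remark}

\section{Conclusions.}

For $p<\infty$, risk-indifference prices can leave $L_p$ only because of the atoms of the filtration. In Brownian and L\'evy models, and more generally under (A), a time-consistent risk measure gives a convex price system on the original spaces, with no domination, sensitivity, or extension. For $p>1$, condition (A) is also exactly the condition under which domination can be removed from the theorem of Bion-Nadal and Di Nunno. When it fails, the prices of each fixed maturity remain recursive on $H_t$, but there may be no price system joining the different maturities.

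\end{document}
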